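\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Arithmetic progressions of essential surfaces in knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a knot in $S^3$ has essential tangle decompositions with arbitrarily many strings, then the numbers of strings contain an infinite arithmetic progression. The same holds for the numbers of boundary components of meridional essential surfaces of bounded genus, and for the genera of closed essential surfaces. In each case the progression is realized by connected Haken sums $F+nG$. For a hyperbolic knot there is a gap: either every essential tangle decomposition is given by a fundamental normal surface, or such a progression exists. Hence one decomposition with more than exponentially many strings forces infinitely many, and it is decidable whether there are infinitely many.
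\end{abstract}

\maketitle

\section{Introduction}

A single knot exterior can contain essential surfaces of unbounded complexity. Closed examples go back to Lyon \cite{Lyon} and Oertel \cite{Oertel84}. Nogueira found the same behavior among meridional surfaces. He constructed knots with twice-punctured essential surfaces of every positive genus \cite{N15}, and knots with essential tangle decompositions having arbitrarily many strings \cite{N16}. He then constructed knots with all possible meridional essential surfaces, first among satellite knots \cite{N18} and later among hyperbolic knots \cite{N21}. His families grow by the addition of parallel copies of fixed pieces, so their topological types run through arithmetic progressions.

We study the converse problem. Suppose that an arbitrary knot has infinitely many such surfaces. Must its exterior contain a family of this kind, or could the numbers of strings of its essential tangle decompositions be as sparse as the Fibonacci numbers? Can one decide whether a given knot has infinitely many decompositions? Normal surface theory writes all essential surfaces as sums of finitely many pieces, but it does not say which sums are connected, and that is the difficulty in both questions.

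We say that $(g,b)$ is a \textit{type} of the knot $K$ if its exterior $E(K)$ contains a connected essential surface of genus $g$ with $b$ boundary components, all of them meridians. We allow $b=0$. An essential $s$-string tangle decomposition corresponds to the type $(0,2s)$.

\begin{thm}\label{main}
Let $K$ be a knot in $S^3$.
\begin{itemize}
\item[(a)] If $K$ has infinitely many types with $g\leq g_0$, then there are integers $g\leq g_0$, $b$ and $d>0$ such that $(g,b+nd)$ is a type of $K$ for every $n\geq 0$.
\item[(b)] If $K$ has infinitely many types with $b\leq b_0$, then there are integers $b\leq b_0$, $g$ and $d>0$ such that $(g+nd,b)$ is a type of $K$ for every $n\geq 0$.
\item[(c)] If $K$ has infinitely many types, then there is a vector $(\gamma,\beta)\neq(0,0)$ and a pair $(g,b)$ such that $(g+n\gamma,b+n\beta)$ is a type of $K$ for every $n\geq 0$.
\end{itemize}
In each case these types are realized by Haken sums $F+nG$ of two fixed essential surfaces.
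\end{thm}

\noindent Taking $g_0=0$, the set of numbers of strings of the essential tangle decompositions of any knot is finite or contains an infinite arithmetic progression. For instance, it is never the set of primes, of squares or of Fibonacci numbers. Taking $b_0=0$ gives the same statement for the genera of closed essential surfaces. The theorem does not describe the whole set of types. Also, in (b) and (c) we do not exclude that the progression consists of closed surfaces.

For hyperbolic exteriors the alternative is effective, and the ambient manifold need not be $S^3$.

\begin{thm}\label{hyperbolic}
Let $L$ be a link, possibly empty, in a $\mathbb{Z}/2$-homology sphere, and suppose that its exterior $M$ is hyperbolic. Take a triangulation of $M$ with $t$ tetrahedra in which each boundary torus has one vertex and has a meridian as an edge. Let $\mathcal{C}$ be one of the following classes of connected essential surfaces in $M$: the planar meridional ones, the closed ones, or those that are closed or meridional. Then exactly one of the following holds.
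\begin{itemize}
\item[(i)] Every surface in $\mathcal{C}$ is isotopic to a fundamental normal surface. In particular, $\mathcal{C}$ has finitely many isotopy classes and $-\chi<t^2\,2^{7t+7}$ on $\mathcal{C}$.
\item[(ii)] There are essential normal surfaces $F$ and $G$, with $\chi(G)<0$, such that $F+nG$ belongs to $\mathcal{C}$ for every $n\geq 0$.
\end{itemize}
There is an algorithm that, given the triangulation and the meridians, decides which one holds.
\end{thm}

\noindent The closest earlier result on bounded genus is due to Jaco and Sedgwick and to Oertel \cite{Oertel02}: infinitely many essential surfaces of bounded genus force an essential surface of genus zero or one. Theorem \ref{main}(a) produces an infinite connected family from such a hypothesis. Mizuma and Tsutsumi \cite{MT} bounded the number of strings in essential tangle decompositions of a given knot without parallel strings. Jaco and Oertel \cite{JO} showed that a closed Haken manifold has \textit{some} fundamental injective surface, whereas alternative (i) concerns \textit{every} surface in the class. Dunfield, Garoufalidis and Rubinstein \cite{DGR} counted possibly disconnected closed essential surfaces, and singled out connectedness as the obstacle to counting by genus. Particular manifolds are treated in \cite{Lee}. Analogous questions have been raised for Heegaard splittings of the form $H+nK$ \cite{MSS} and for word equations \cite[Problem 1.1]{DNT}.

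The main idea is that, for separating surfaces, the number of components is superadditive under Haken sum unless some surface spirals around another. We prove this by taking a counterexample that is disjoint from as many other surfaces as possible.

In Section \ref{sums} we prove this inequality and a version of it for spheres. In Section \ref{construction} we construct branched surfaces to which these results apply, using least weight normal surfaces and the JSJ decomposition. Section \ref{proofs} contains the proofs of Theorems \ref{main} and \ref{hyperbolic}. Essential surfaces are orientable, incompressible, boundary incompressible and not boundary parallel. Spheres and disks are not considered incompressible. Tetrahedra in a triangulation may have identified faces, and $|X|$ is the number of components of $X$.

\section{Sums of surfaces carried by a branched surface}\label{sums}

In this section $Y$ is a closed orientable $3$-manifold with $H_1(Y;\mathbb{Z}/2)=0$. Thus every closed connected surface in $Y$ is orientable and separating. We fix a branched surface $B\subset Y$ without boundary, with fibered neighborhood $N(B)$; see \cite{FO}.

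A \textit{surface} will mean a closed surface in the interior of $N(B)$, transverse to the fibers, considered up to isotopy along the fibers. It may be empty or disconnected. Surfaces correspond bijectively to the non-negative integer solutions of the branch equations, their \textit{weights}. If $U$ and $V$ are transverse, the Haken sum $U+V$ is obtained by cutting and pasting in an arbitrarily small neighborhood of $U\cap V$. Weights and Euler characteristic are additive under this sum. A non-empty surface is \textit{fundamental} if it is not a sum of two non-empty surfaces. There are finitely many fundamental surfaces, and every surface is a sum of them.

Let $i(U,V)$ be the least number of circles of $U\cap V$ over all transverse positions. We say that $U$ is \textit{disjoint} from $V$ if $i(U,V)=0$. In that case $U+V$ is the disjoint union $U\sqcup V$. Since a surface is determined by its weights, we have the following facts.
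\begin{itemize}
\item[(F1)] The surface $nU$ consists of $n$ parallel copies of $U$.
\item[(F2)] The distinct components of a surface have linearly independent weights, so their number is at most the number of sectors of $B$. Indeed, a linear relation would give two different unions of parallel copies with equal weights.
\item[(F3)] If $U$ and $V$ are disjoint from $P$, then so are $U+V$ and the components of $U$. If in addition $U$ is disjoint from $V$, then $U$ is disjoint from $P+V$. To see this, form $U+V$ in the complement of $P$.
\end{itemize}

\begin{defn}
A connected surface $G$ is \textit{rigid with respect to} a surface $V$ if $i(G,V)=0$ or $i(G,G+V)<i(G,V)$.
\end{defn}

The next lemma uses the standard picture of $V+nG$; compare \cite[Sections 4 and 5]{MSS}.

\begin{lem}\label{spiral}
Let $G$ be a connected surface and $V$ any surface.
\begin{itemize}
\item[(1)] We have $i(G,G+V)\leq i(G,V)$.
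\item[(2)] If $G$ is a sphere, it is rigid with respect to $V$.
\item[(3)] If $G$ is not rigid with respect to $V$, then there are an integer $j\geq 1$ and a component $F$ of some $V+mG$ such that $F+njG$ is connected for every $n\geq 0$.
\end{itemize}
\end{lem}
\begin{proof}
Place $G$ and $V$ so that they meet in $k=i(G,V)$ circles, and choose a transverse orientation of $G$. A copy of $G$ pushed slightly upwards meets $G+V$ in $k$ circles. This proves (1).

Assume $k>0$, and call the components of $G-V$ \textit{pieces}. Near a circle of $G\cap V$, the surface $V$ passes from below $G$, along a piece $x$, to above $G$, along a piece $x'$. Form a connected directed graph $\Delta$ whose vertices are the pieces, with an edge from $x$ to $x'$ for each circle. The signed lengths of the closed paths in $\Delta$ form a subgroup $d\mathbb{Z}$, where $d\geq 0$.

Suppose $d=0$. Then there is an integer function $\ell$ on the pieces with $\ell(x')=\ell(x)+1$ along every edge. Choose an edge, and let $a$ be the value of $\ell$ at its initial piece. Take a copy of $G$, push the pieces with $\ell\leq a$ slightly down, and push the others slightly up. At a circle between the levels $a$ and $a+1$, this copy passes between the two sheets of $G+V$ without meeting them. Near each remaining circle it meets $G+V$ in one circle. Hence $i(G,G+V)<k$ and $G$ is rigid with respect to $V$. If $G$ is a sphere then $\Delta$ is a tree and $d=0$, which proves (2).

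For (3) we may therefore assume $d\geq 1$. Number $m$ parallel copies of $G$ from bottom to top, and write $(x,r)$ for the piece $x$ in the $r$-th copy. At the circle corresponding to an edge from $x$ to $x'$, the sum $V+mG$ joins $(x,r)$ to $(x',r+1)$ for $1\leq r<m$. It joins $(x',1)$ and $(x,m)$ to the two adjacent components of $V-G$. These joins define a graph $\Gamma_m$ whose components are those of $V+mG$.

Let $\Gamma$ be the infinite graph with vertices $(x,r)$, $r\in\mathbb{Z}$, and edges from $(x,r)$ to $(x',r+1)$. It has $d$ components. For each piece $x$, a component contains the vertices $(x,r)$ for $r$ in exactly one class modulo $d$. By periodicity there is a number $\lambda$ such that two vertices in the same component, with second coordinates differing by at most $d$, are joined by a path of length at most $\lambda$. For $m>2\lambda+d$, call the vertices of one component of $\Gamma$ with $\lambda<r\leq m-\lambda$ a \textit{core}. Each of the $d$ cores lies in a single component of $\Gamma_m$.

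Collapse each core to a point, discarding the edges inside it. The graphs so obtained from $\Gamma_m$ and $\Gamma_{m+d}$ are isomorphic, by the map that adds $d$ to the second coordinates above the cores and fixes the other vertices. In passing from $m$ to $m+d$, each core gains exactly one copy of every piece of $G$. Let $F$ be a component of $V+mG$ containing $j\geq 1$ cores. The corresponding component of $V+(m+nd)G$ is then $F+njG$.
\end{proof}

The following lemma uses the fact that surfaces separate $Y$.

\begin{lem}\label{separate}
If $G$, $G'$ and $F=G+G'$ are connected, then $G$ and $G'$ are not both disjoint from $F$.
\end{lem}
\begin{proof}
Suppose they are. Place $G$ and $G'$ in the complement of $F$, transverse to each other, and form their sum $F'$ in that complement. As $F'$ is connected, there is a point $q\in G\cap G'$. Let $I$ be the fiber through $q$.

The surface $F\sqcup F'$ has the weights of $2F$, so it consists of two parallel copies of $F$. Hence the points of $(F\cup F')\cap I$ come in consecutive pairs, each made of one point of $F$ and one of $F'$. The two points of $F'\cap I$ created at $q$ are consecutive, and they belong to different pairs. Therefore the next point above them and the next point below them both lie in $F$. The arc of $I$ between these points of $F$ crosses $G$ exactly once, at $q$. Since $F$ is connected and misses $G$, the surface $G$ does not separate $Y$, a contradiction.
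\end{proof}

We will twice consider a symmetric collection of pairs of surfaces, called \textit{bad pairs}, with the following properties.
\begin{itemize}
\item[(B1)] If $i(U,V)=0$, then $(U,V)$ is not bad.
\item[(B2)] If $(U,V)$ is bad and $U=U_1\sqcup U_2$, then $(U_2,V)$ or $(U_1,U_2+V)$ is bad.
\end{itemize}
A pair is \textit{disjoint from} $P$ if both of its members are. The reduction to connected summands below is modeled on the classical one in normal surface theory \cite{JO}.

\begin{lem}\label{extremal}
If there is a bad pair, then there are a surface $P$ and an integer $k\geq 1$ with these properties.
\begin{itemize}
\item[(1)] Every bad pair $(U,V)$ disjoint from $P$ has $i(U,V)\geq k$.
\item[(2)] Some bad pair $(G,G')$ of connected surfaces is disjoint from $P$ and has $i(G,G')=k$.
\item[(3)] If $G_1$ and $G_2$ are connected and disjoint from $P$, and $F=G_1+G_2$ is connected, then no bad pair is disjoint from both $P$ and $F$.
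\end{itemize}
\end{lem}
\begin{proof}
Consider the surfaces $P$, possibly empty, whose components are pairwise distinct and from which some bad pair is disjoint. By (F2) we can choose one with the most components. Among bad pairs disjoint from $P$, choose $(U,V)$ minimizing first $k=i(U,V)$ and then $|U|+|V|$. This gives (1), and $k\geq 1$ by (B1).

Place $U$ and $V$ so that they meet in $k$ circles. Suppose $U=U_1\sqcup U_2$ with both parts non-empty, and let $k_1$ and $k_2$ be the numbers of circles on $U_1$ and $U_2$. The pairs $(U_2,V)$ and $(U_1,U_2+V)$ are disjoint from $P$ by (F3), and
$$i(U_2,V)\leq k_2,\qquad i(U_1,U_2+V)\leq k_1.$$
If $k_1$ and $k_2$ are positive, (B2) contradicts the minimality of $k$. Otherwise we may assume $k_1=0$. Then $(U_2,V)$ is bad by (B1) and (B2), and it has fewer components, again a contradiction. So $U$ is connected, and so is $V$ by symmetry. This gives (2).

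In (3), the surface $F$ is disjoint from $P$, and by Lemma \ref{separate} it is not a component of $P$. A bad pair disjoint from $P$ and from $F$ would be disjoint from $P\sqcup F$ by (F3), contrary to the choice of $P$.
\end{proof}

\begin{prop}\label{superadditive}
Let $\mathcal{S}$ be a set of surfaces that is closed under sums and under taking components. Suppose every connected member of $\mathcal{S}$ is rigid with respect to every member of $\mathcal{S}$. Then
$$|U+V|\geq |U|+|V|\qquad\text{for all } U,V\in\mathcal{S}.$$
\end{prop}
\begin{proof}
Call a pair of members of $\mathcal{S}$ bad if it violates the inequality. Properties (B1) and (B2) are immediate. Suppose there is a bad pair, and take $P$, $k$ and $(G,G')$ from Lemma \ref{extremal}. The surface $F=G+G'$ has fewer than two components, so it is connected. By (F3), all the sums below are disjoint from $P$.

As $G$ is rigid with respect to $G'$, we have $i(G,F)<k$. Lemma \ref{spiral}(1), applied to $F$, gives $i(G+nF,F)<k$ for all $n\geq 0$. So none of the pairs $(G+nF,F)$ is bad, and by induction
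$$|G+kF|\geq k+1.$$
As $F$ is rigid with respect to each $G+nF$, the numbers $i(G+nF,F)$ decrease strictly until they vanish. Hence $G+kF$ is disjoint from $F$. The same two conclusions hold for $G'+kF$.

The sum of $G+kF$ and $G'+kF$ is $(2k+1)F$, which has only $2k+1$ components. So these two surfaces form a bad pair disjoint from $P$ and from $F$. This contradicts Lemma \ref{extremal}(3).
\end{proof}

\begin{prop}\label{functional}
Let $\psi$ be an additive function on surfaces with non-negative integer values. Suppose infinitely many connected surfaces satisfy $\psi\leq\psi_0$. Then there are a connected surface $F$ with $\psi(F)\leq\psi_0$, and a positive multiple $G$ of a connected surface with $\psi(G)=0$, such that $F+nG$ is connected for every $n\geq 0$.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{spiral}(3), every connected surface with $\psi=0$ is rigid with respect to every surface with $\psi\leq\psi_0$. Apply Proposition \ref{superadditive} to the surfaces with $\psi=0$. It shows that the connected ones are fundamental, so there are finitely many of them.

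Let $F$ be connected with $\psi(F)\leq\psi_0$. Write $F=V+Z$, where $\psi(Z)=0$ and $V$ is a sum of at most $\psi_0$ fundamental surfaces. Write $Z=m_1T_1\sqcup\dots\sqcup m_rT_r$, with the $T_a$ connected and distinct. There are finitely many possibilities for $V$ and for $T_1\sqcup\dots\sqcup T_r$, so these meet in at most $C$ circles, for a constant $C$ independent of $F$. Fix an index $a$ and put
$$W_n=V+nT_a+\sum_{c\neq a}m_cT_c.$$
Then $i(T_a,W_0)\leq C$ and $\psi(W_n)\leq\psi_0$. By rigidity, $W_n$ is disjoint from $T_a$ for $n\geq C$. If $m_a>C$, then $T_a$ is a component of $F=W_{m_a-1}+T_a$, so $F=T_a$. Otherwise all the multiplicities are at most $C$. This leaves finitely many possibilities for $F$, a contradiction.
\end{proof}

Proposition \ref{functional} does not apply to $\psi=-\chi$ when $B$ carries spheres. The next two results deal with them.

\begin{prop}\label{spheres}
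If some sphere is not fundamental, then there are a sphere $S$ and a torus $T$ such that $S+nT$ is a sphere for every $n\geq 0$.
\end{prop}
\begin{proof}
Call $(U,V)$ bad if $U+V$ is a union of spheres while $U$ and $V$ are not both unions of spheres. Properties (B1) and (B2) are again immediate. If a sphere is the sum of two non-empty surfaces, one of them has $\chi\leq 0$, so there is a bad pair. Take $P$ and $k$ from Lemma \ref{extremal}.

Call a bad pair \textit{minimal} if its members are connected and disjoint from $P$, and have $i=k$. Minimal pairs exist by Lemma \ref{extremal}(2). In a minimal pair one member has $\chi\leq 0$, while the sum has $\chi\geq 2$. So the pair consists of a torus $T$ and a sphere $S$, and $F=S+T$ is a sphere. It suffices to show that $(T,F)$ is also minimal, since the proposition then follows by induction.

By Lemma \ref{spiral}(1) we have $i(T,F)\leq k$ and $i(S,F)\leq k$. By Lemma \ref{spiral}(2), applied to the sphere $F$,
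\begin{equation}\label{decrease}
i(T+nF,F)\leq\max\{0,k-n\}\qquad\text{for all } n\geq 0,
\end{equation}
and the same holds with $S$ in place of $T$. Thus $T+kF$ and $S+kF$ are disjoint from $F$, as well as from $P$. By Lemma \ref{extremal}(3) they do not form a bad pair. Their sum $(2k+1)F$ is a union of spheres, and hence so is $T+kF$.

Let $n\geq 1$ be the least integer for which $T+nF$ is a union of spheres. Then $(T+(n-1)F,F)$ is a bad pair disjoint from $P$, so $i(T+(n-1)F,F)\geq k$. By \eqref{decrease} we get $n=1$ and $i(T,F)=k$. So $(T,F)$ is minimal.
\end{proof}

A \textit{splitting} of $B$ will mean a branched surface $B'$ with $N(B')\subset N(B)$ whose fibers are contained in fibers of $N(B)$. Surfaces carried by $B'$ are carried by $B$, and this is compatible with sums.

\begin{lem}\label{splitting}
Let $S_1,\dots,S_r$ be spheres. There are finitely many splittings of $B$, none of which carries any $S_a$, such that every connected surface other than the $S_a$ is carried by one of them.
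\end{lem}
\begin{proof}
Divide $B$ into disks, called cells, with the branch locus in their boundaries. Every surface is then divided into \textit{sheets}, each lying over one cell. A \textit{path} is a sequence of adjacent sheets.

In each $S_a$ choose a base sheet and a spanning tree of the adjacency graph. Every remaining edge determines a based loop. Contract this loop by finitely many moves, each inserting or deleting a backtrack or a circuit around a vertex of the cell decomposition. Let $m$ exceed the lengths of all the tree paths and of all the loops that occur.

Let $F$ be a connected surface. A \textit{gap} is the region between two consecutive sheets of $F$ over the same cell. Across a side of that cell the two sheets either stay together, and the gap continues to an adjacent gap, or they diverge. In the latter case we call the gap \textit{terminal}. We \textit{omit} all gaps joined to a terminal gap by a chain of at most $m$ adjacent gaps. The union of the other gaps with a thin product neighborhood of $F$ is, after smoothing, the fibered neighborhood of a splitting $B'$ that carries $F$. The number of terminal gaps is bounded in terms of $B$. So the number of omitted gaps is bounded independently of $F$, and only finitely many splittings $B'$ arise.

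It remains to show that if $B'$ carries $S_a$ then $F=S_a$. Place $S_a$ in $N(B')$. Let $s_0$ be its base sheet, and let $f_0$ be a sheet of $F$ over the same cell that is not separated from $s_0$ by an omitted gap. We claim that every path $s_0,\dots,s_p$ in $S_a$ with $p\leq m$ is followed by a path $f_0,\dots,f_p$ in $F$, crossing the same sides of the same cells.

Otherwise, consider the first step at which the two paths diverge. Just before it, a terminal gap lies between them. Follow this gap backwards. It continues along the two paths, because it lies between sheets that stay together. Its continuations are all omitted, so $S_a$ does not cross them. We arrive at an omitted gap between $s_0$ and $f_0$, a contradiction.

By the choice of $m$, the paths in $F$ that follow the chosen loops of $S_a$ are closed. We therefore obtain a local homeomorphism $S_a\to F$ that moves points along fibers. As $F$ is connected and orientable, this is a homeomorphism. So $F$ and $S_a$ have the same weights.
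\end{proof}

\section{A construction of branched surfaces}\label{construction}

Let $L$ be a link in a $\mathbb{Z}/2$-homology sphere $Y$, with exterior $E(L)$. For a closed surface $F$ meeting a tubular neighborhood of $L$ in meridian disks, write $F^\circ=F\cap E(L)$.

\begin{defn}
A branched surface $B\subset Y$ without boundary is \textit{adapted} to $L$ if it meets the tubular neighborhood of $L$ in meridian disks and has these properties.
\begin{itemize}
\item[(A1)] For every surface $F$ carried by $B$, the surface $F^\circ$ is incompressible in $E(L)$.
\item[(A2)] If $F$ and $G\neq\emptyset$ are carried by $B$, and $F+nG$ is connected for all $n\geq 0$, then $\chi(G^\circ)<0$.
\end{itemize}
\end{defn}

\noindent In an irreducible manifold bounded by tori, a connected incompressible surface that is boundary compressible is a boundary parallel annulus. So in (A1), if $F$ is connected and $\chi(F^\circ)<0$, then $F^\circ$ is essential.

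We use two known results. The \textit{weight} of a surface in a triangulated manifold is its number of intersections with the edges. An incompressible, boundary incompressible surface is isotopic to a normal surface of least weight in its isotopy class.

\begin{thm}[Tollefson, {\cite[Theorems 4.2 and 4.5]{Tollefson}}]\label{Tollefson}
Let $X$ be a compact, orientable, irreducible, boundary irreducible triangulated $3$-manifold. Suppose that an orientable normal surface is incompressible, boundary incompressible and of least weight. Then so is every orientable normal surface in the smallest face of the normal solution cone that contains it.
\end{thm}

\begin{thm}[Haken; see {\cite[Theorem 6.3.17]{Matveev}}]\label{Haken}
A compact orientable $3$-manifold that is hyperbolic of finite volume contains finitely many isotopy classes of connected essential surfaces of each Euler characteristic.
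\end{thm}

We call the faces in Theorem \ref{Tollefson} \textit{good}. Each good face $\Phi$ determines a branched surface $B_\Phi$, with one disk for each normal disk type that occurs in $\Phi$. It carries exactly the normal surfaces in $\Phi$.

\begin{lem}\label{tori}
Let $X$ be hyperbolic, and let $F$ and $G\neq\emptyset$ lie in a good face. Suppose that $\chi(G)=0$ and that all the surfaces $F+nG$ are orientable. Then their numbers of torus components are unbounded.
\end{lem}
\begin{proof}
Each component of $F+nG$ lies in the same face, so it has least weight. It is a boundary parallel torus or has $\chi(F)\leq\chi<0$. By Theorem \ref{Haken}, the weights of the components are bounded independently of $n$. There are at most $-\chi(F)$ components that are not tori. Since the weight of $F+nG$ tends to infinity, the lemma follows.
\end{proof}

Given a slope on each boundary torus of $X$, there is a triangulation in which each of these tori has one vertex and has an edge of the given slope \cite{JS}. A normal curve of that slope is then unique up to normal isotopy, and it misses that edge. So if $\Phi$ is the smallest face containing an essential surface with the given slopes, $B_\Phi$ meets each boundary torus in at most one circle, which has the given slope.

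In particular, let $E(L)$ be hyperbolic and triangulated as in Theorem \ref{hyperbolic}. Let $\Phi$ be a good face with weight zero on the meridian edges. Capping off $B_\Phi$ with meridian disks gives a branched surface $\widehat{B}_\Phi\subset Y$. Theorem \ref{Tollefson} and Lemma \ref{tori} show that $\widehat{B}_\Phi$ is adapted to $L$.

For a knot that is not hyperbolic, Dehn twists along essential tori can produce infinitely many surfaces of one type. The next construction removes this repetition.

\begin{prop}\label{adapted}
Let $K$ be a non-trivial knot in $S^3$. There are finitely many branched surfaces adapted to $K$ with the following property. Every connected essential surface in $E(K)$ with $\chi<0$, closed or meridional, is taken by a homeomorphism of $(S^3,K)$ to a surface $F^\circ$ with $F$ carried by one of them.
\end{prop}
\begin{proof}
Remove a product neighborhood $T\times I$ of each JSJ torus $T$ of $E(K)$. Each remaining piece $X$ is hyperbolic, or is a torus knot exterior, a cable space or a composing space \cite{JacoShalen}. In the last three cases $X$ is Seifert fibered over a planar orbifold of negative Euler characteristic. The fibers of two adjacent Seifert pieces have different slopes on their common torus.

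Let $\Sigma$ be a surface as in the statement. Isotope it to meet the products $T\times I$ in the least possible number of spanning annuli. Then $\Sigma\cap X$ is essential in each piece $X$. On the side away from $K$, each $T$ bounds a knot exterior, which $\Sigma$ also meets in an essential surface. By Hatcher's theorem that a knot exterior has finitely many boundary slopes \cite{Hatcher}, there are finitely many possibilities for the slope of $\Sigma\cap T$. We fix these slopes from now on.

We first choose in each piece $X$ a branched surface $B_X$ that carries $\Sigma\cap X$ and belongs to a finite list. Its boundary will be a union of disjoint circles of the fixed slopes. If $\Sigma\cap X$ is empty, so is $B_X$.

If $X$ is hyperbolic, triangulate it as above for the fixed slopes, and make $\Sigma\cap X$ normal of least weight. Take $B_X=B_\Phi$ for the smallest face $\Phi$ that contains it.

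If $X$ is Seifert fibered, then $\Sigma\cap X$ can be made horizontal or vertical \cite[Proposition 1.11]{HatcherNotes}. A horizontal surface consists of parallel copies of the fiber of a fibration of $X$ over the circle. As the base is planar, the boundary slopes determine the homology class of this fiber up to sign, and hence its isotopy class. We take the fiber as $B_X$.

A vertical $\Sigma\cap X$ is a union of annuli lying over essential arcs in the base. Up to Dehn twists of the base, there are finitely many systems of disjoint, non-parallel essential arcs. These twists lift to twists along tori in the interior of $X$, which extend by the identity to $(S^3,K)$. After applying them, we take $B_X$ to consist of one annulus from each parallelism class in $\Sigma\cap X$. None of these annuli has both boundary components on $\partial E(K)$, since $\Sigma$ is connected and $\chi(\Sigma)<0$.

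We now join the $B_X$ across each $T\times I$ that $\Sigma$ meets. Write $T\times I=A\times S^1$, where $A=S^1\times I$ is an annulus and the last factor has the slope of $\Sigma\cap T$. The boundaries of the two adjacent branched surfaces give finite sets of points on the two components of $\partial A$. Choose a train track $\tau\subset A$, transverse to the circles $S^1\times\{u\}$, as follows. The points on one boundary circle merge into a single branch. This branch divides into two, which run in opposite directions around $A$ and merge on the far side. The resulting branch divides to reach the points on the other boundary circle.

The track $\tau$ carries only spanning arcs. Suppose that $p$ arcs end on each side. Giving the two middle branches the weights $q$ and $p-q$, for $0\leq q<p$, realizes all $p$ matchings of the endpoints that preserve their cyclic order. Two systems of spanning arcs with the same matching differ by a power of the Dehn twist of $A$. So, after a twist along $T$, the surface $\Sigma\cap(T\times I)$ is carried by $\tau\times S^1$.

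Let $B$ be the union of the $B_X$ and the $\tau\times S^1$, capped off with meridian disks of $K$. Only finitely many $B$ arise, and it remains to check that they are adapted to $K$.

A surface $F$ carried by $B$ is orientable. It meets each piece in an incompressible, boundary incompressible surface, by Theorem \ref{Tollefson} in the hyperbolic case, and it meets each $T\times I$ in spanning annuli. The usual innermost disk and outermost arc argument, applied to the intersection of a compressing disk with the boundaries of the pieces, shows that $F^\circ$ is incompressible. This is (A1).

For (A2), suppose that all $F+nG$ are connected and that $\chi(G^\circ)\geq 0$. No component of any $G\cap X$ has positive Euler characteristic, so $\chi(G\cap X)=0$ for every $X$. By Lemma \ref{tori}, $G$ misses the hyperbolic pieces. It also misses the pieces in which $B_X$ is horizontal, since horizontal surfaces have $\chi<0$. So $G$ meets the pieces only in vertical annuli. It cannot cross a JSJ torus, because the fibers on the two sides have different slopes. Hence $G^\circ$ consists of annuli of the $B_X$ with both boundary components on $\partial E(K)$. There are no such annuli, so $G$ is empty.
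\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{hyperbolic}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
In each case the hypothesis implies that $K$ is non-trivial, and all but finitely many of the given types have negative Euler characteristic. By Proposition \ref{adapted}, some branched surface $B$ adapted to $K$ carries infinitely many connected surfaces whose types satisfy the given bound.

Suppose we find surfaces $F$ and $G$ carried by $B$, with $G$ a positive multiple of a connected surface, such that every $F+nG$ is connected. Then $\chi(G^\circ)<0$ by (A2). After replacing $F$ by $F+G$, all the surfaces $(F+nG)^\circ$ have negative Euler characteristic, so they and $G^\circ$ are essential by (A1). Their types form an arithmetic progression with difference
$$(\gamma,\beta)=\big(-\chi(G)/2,\ |G\cap K|\big),\qquad\text{where}\quad 2\gamma+\beta=-\chi(G^\circ)>0.$$

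For (c), obtain $F$ and $G$ from Proposition \ref{functional} with $\psi=0$.

For (b), use Proposition \ref{functional} with $\psi(U)=|U\cap K|$ and $\psi_0=b_0$. Then $\beta=0$ and $\gamma>0$, and the surfaces have a fixed number $b\leq b_0$ of boundary components.

For (a), suppose first that $B$ carries a sphere that is not fundamental. Proposition \ref{spheres} gives a family of spheres $S+nT$, so $g=\gamma=0$ and $\beta>0$, as required.

Otherwise $B$ carries only finitely many spheres, and $g_0\geq 1$. Apply Lemma \ref{splitting} to all of these spheres. We obtain a splitting $B'$ that carries no sphere, but carries infinitely many connected surfaces of genus at most $g_0$. The function $\psi=-\chi$ is non-negative on the surfaces carried by $B'$. Proposition \ref{functional}, applied to $B'$ with $\psi_0=2g_0-2$, gives connected surfaces $F+nG$ of a fixed genus $g\leq g_0$. They are also carried by $B$, so $\gamma=0$ and $\beta>0$.
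\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
We consider only those faces $\Phi$ of the normal solution cone that consist of embedded surfaces and have weight zero on the meridian edges. If $\mathcal{C}$ is the class of closed surfaces, we require weight zero on all boundary edges. The surfaces in these faces cap off to closed surfaces in the homology sphere, so they are orientable. Every member of $\mathcal{C}$ is isotopic to a normal surface in a good face of this kind.

If $\mathcal{C}$ is the planar class, call $\Phi$ \textit{tame} if every surface in $\Phi$ that caps off to a sphere is fundamental. For the other two classes, call $\Phi$ \textit{tame} if every connected surface in $\Phi$ is fundamental. The summands of a surface in $\Phi$ lie in $\Phi$, so the normal surface and branched surface meanings of \textit{fundamental} agree.

Suppose all good faces are tame. Then every member of $\mathcal{C}$ is isotopic to a fundamental normal surface. Each of the $7t$ coordinates of such a surface is less than $t\,2^{7t+2}$, by Hass, Lagarias and Pippenger \cite[Lemma 6.1]{HLP}. Moreover $-\chi$ is at most the number of normal arcs, which is at most four times the number of normal disks. Hence $-\chi<28t^2\,2^{7t+2}<t^2\,2^{7t+7}$, and (i) holds.

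Suppose instead that a good face $\Phi$ is not tame. For the planar class, Proposition \ref{spheres} gives a family of spheres $F+nG$ carried by $\widehat{B}_\Phi$. For the other classes, the conclusion of Proposition \ref{superadditive} fails for the set of all surfaces carried by $\widehat{B}_\Phi$. So some connected surface is not rigid with respect to some surface, and Lemma \ref{spiral}(3) gives a connected family $F+nG$. Since $\widehat{B}_\Phi$ is adapted to $L$, in both cases we obtain (ii) as in the previous proof. Alternatives (i) and (ii) exclude each other, because $\chi$ is unbounded in (ii).

For the algorithm, we first note that tameness is decidable. Let $S$ be a connected normal surface. It is a component of the surface with coordinates $x$ exactly when its normal disks can be assigned distinct positions in the stacks of disks of $x$, so that disks adjacent in $S$ are adjacent in $x$. This is a formula in $x$ of Presburger arithmetic. For the planar class, $\Phi$ is tame if and only if every $x\in\Phi$ whose capped-off surface has positive Euler characteristic has a fundamental component that caps off to a sphere. For the other classes, $\Phi$ is tame if and only if every non-zero $x\in\Phi$ has a fundamental component. The fundamental surfaces can be listed, so these are sentences of Presburger arithmetic, which is decidable.

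Next, choose a surface in the relative interior of each face. By Theorem \ref{Tollefson}, the face is good if and only if this surface is incompressible, boundary incompressible and of least weight. The first two conditions are decidable \cite[Section 4.1]{Matveev}. If the third fails, a search through piecewise linear isotopies eventually finds a surface of smaller weight. Thus every face that is not good is eventually recognized.

Now run two procedures in parallel. The first discards faces as they are found not to be good, and stops when all the remaining faces are tame. It stops exactly when (i) holds. The second lists normal surfaces, and stops when it finds a member of $\mathcal{C}$ with $-\chi\geq t^2\,2^{7t+7}$. It stops exactly when (ii) holds. So exactly one of them stops, and this decides the alternative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DNT} V. Diekert, S. Natterer and A. Thumm, Quadratic equations in graph products of groups and the exponent of periodicity, arXiv:2602.22123.

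\bibitem{DGR} N. M. Dunfield, S. Garoufalidis and J. H. Rubinstein, Counting essential surfaces in 3-manifolds, Invent. Math. 228 (2022), 717--775.

\bibitem{FO} W. Floyd and U. Oertel, Incompressible surfaces via branched surfaces, Topology 23 (1984), 117--125.

\bibitem{HLP} J. Hass, J. C. Lagarias and N. Pippenger, The computational complexity of knot and link problems, J. ACM 46 (1999), 185--211.

\bibitem{Hatcher} A. Hatcher, On the boundary curves of incompressible surfaces, Pacific J. Math. 99 (1982), 373--377.

\bibitem{HatcherNotes} A. Hatcher, Notes on basic 3-manifold topology, lecture notes, Cornell University.

\bibitem{JO} W. Jaco and U. Oertel, An algorithm to decide if a 3-manifold is a Haken manifold, Topology 23 (1984), 195--209.

\bibitem{JS} W. Jaco and E. Sedgwick, Decision problems in the space of Dehn fillings, Topology 42 (2003), 845--906.

\bibitem{JacoShalen} W. Jaco and P. B. Shalen, Seifert fibered spaces in 3-manifolds, Mem. Amer. Math. Soc. 21 (1979), no. 220.

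\bibitem{Lee} C. Lee, A computational approach to counting the number of components of surfaces, arXiv:2612.05005.

\bibitem{Lyon} H. C. Lyon, Incompressible surfaces in knot spaces, Trans. Amer. Math. Soc. 157 (1971), 53--62.

\bibitem{Matveev} S. Matveev, Algorithmic topology and classification of 3-manifolds, second edition, Springer, 2007.

\bibitem{MT} Y. Mizuma and Y. Tsutsumi, Crosscap number, ribbon number and essential tangle decompositions of knots, Osaka J. Math. 45 (2008).

\bibitem{MSS} Y. Moriah, S. Schleimer and E. Sedgwick, Heegaard splittings of the form $H+nK$, Comm. Anal. Geom. 14 (2006), 215--247.

\bibitem{N15} J. M. Nogueira, Prime knot complements with meridional essential surfaces of arbitrarily high genus, Topology Appl. 194 (2015).

\bibitem{N16} J. M. Nogueira, The number of strings on essential tangle decompositions of a knot can be unbounded, Algebr. Geom. Topol. 16 (2016).

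\bibitem{N18} J. M. Nogueira, Knot exteriors with all possible meridional essential surfaces, Israel J. Math. 225 (2018); arXiv:2006.01704.

\bibitem{N21} J. M. Nogueira, Infinitely many meridional essential surfaces of bounded genus in hyperbolic knot exteriors, arXiv:2109.09644.

\bibitem{Oertel84} U. Oertel, Closed incompressible surfaces in complements of star links, Pacific J. Math. 111 (1984), 209--230.

\bibitem{Oertel02} U. Oertel, On the existence of infinitely many essential surfaces of bounded genus, Pacific J. Math. 202 (2002), 449--458.

\bibitem{Tollefson} J. L. Tollefson, Isotopy classes of incompressible surfaces in irreducible 3-manifolds, Osaka J. Math. 32 (1995), 1087--1111.

\end{thebibliography}
\end{document}
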